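\documentclass[reqno,a4paper,10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\allowdisplaybreaks

\def\R{\mathbb R}
\def\MT{\mathsf{MT}_n}
\def\Wnr{W^{1,n}_{0,{\rm rad}}(B)}
\def\K{\mathcal K}
\def\F{\mathcal F}
\def\one{\mathbf 1}

\title[Optimal supercritical Moser--Trudinger inequalities]{Optimal supercritical Moser--Trudinger inequalities and their optimal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46E35, 26D10, 35A15}
\keywords{supercritical Moser--Trudinger inequality; Moser functions; Hardy and Bliss inequalities; optimizer}

\begin{document}

\begin{abstract}
Let $B$ be the unit ball of $\R^n$, $n\ge2$. We determine all measurable functions $f\ge0$ for which
\[
\int_B\exp\big((\alpha_n+f(|x|))|u|^{\frac n{n-1}}\big)dx,
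\quad\text{or}\quad
\int_B\exp\big(\alpha_n|u|^{\frac n{n-1}+f(|x|)}\big)dx,
\]
is bounded on the unit ball of $\Wnr$. This happens if and only if the integral is bounded on Moser's one-parameter family of test functions. The proof rests on a pointwise domination of every radial function by an average of Moser's functions. For monotone $f$ we deduce the optimal growth of $f$ at the origin and at the boundary. We also find the exact size of $f$ up to which optimal functions always exist. For the borderline choice $f(r)=c/|\log r|$, the first supremum is attained for every $c>0$ if and only if $n\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $B$ be the unit ball of $\R^n$ with $n\ge2$. Throughout the paper,
\[
p=\frac n{n-1},\qquad \alpha_n=n\omega_{n-1}^{1/(n-1)},\qquad H=1+\frac12+\dots+\frac1{n-1},
\]
where $\omega_{n-1}$ is the area of $\partial B$. Functions in $W_0^{1,n}(B)$ may be unbounded, but they are exponentially integrable \cite{T}. The sharp form of this fact is Moser's inequality \cite{M}
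\begin{equation}\label{eq:MT}
\MT:=\sup_{u\in W_0^{1,n}(B):\,\|\nabla u\|_n\le1}\int_B\exp(\alpha_n|u|^p)\,dx<+\infty .
\end{equation}
That $\alpha_n$ cannot be increased is seen on \emph{Moser's functions}
\[
M_\rho(x)=\frac{\min\{\log(1/|x|),\log(1/\rho)\}}{(\omega_{n-1}\log(1/\rho))^{1/n}},\qquad 0<\rho<1,
\]
which satisfy $\|\nabla M_\rho\|_n=1$. Carleson and Chang \cite{CC} proved that $\MT$ is attained, by showing that it exceeds the concentration level $|B|(1+e^H)$.

In the radial subspace $\Wnr$ one can go beyond critical growth away from the origin. This was found for the Sobolev inequality by do \'O, Ruf and Ubilla \cite{ORU16}, and for \eqref{eq:MT} by Ng\^o and Nguyen \cite{NN}. Given a measurable $f:(0,1)\to[0,\infty)$, put
\begin{align*}
I^1_f(u)&=\int_B\exp\big((\alpha_n+f(|x|))|u|^p\big)dx,\qquad
I^2_f(u)=\int_B\exp\big(\alpha_n|u|^{p+f(|x|)}\big)dx,\\
\MT^i(f)&=\sup\{I^i_f(u):u\in\Wnr,\ \|\nabla u\|_n\le1\},\qquad i=1,2.
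\end{align*}
In \cite[Theorem 2.1]{NN}, the function $f$ is continuous, vanishes only at $0$, and satisfies $f(r)\le\gamma\frac{\alpha_n}n\frac{\log(1-r)}{\log r}$ near $1$ for some $\gamma<1$. It is proved there that $\MT^1(f)$ is finite if $f(r)=O(|\log r|^{-1})$ near $0$, and that $\MT^2(f)$ is finite if $f(r)=O(|\log r|^{-\sigma})$ for some $\sigma>2$. Both constants are shown in \cite{NN} to be attained when $f(r)=r^\alpha$, $\alpha>0$.

De Oliveira, do \'O and Ubilla \cite{OOU} studied the $k$-Hessian analogue of $\MT^2(f)$, whose case $k=1$ corresponds to $n=2$. With no condition near $r=1$, they obtained finiteness for $\sigma>1$ and attainability for $\sigma>2$. The behaviour of $I^1_f$ at $\partial B$ is governed by a one-dimensional inequality of do \'O, Ruf and Ubilla \cite{ORU23}, in which the weight $s^{-1}(\log\frac es+\log\log\frac es)$ is critical. Guo, Luo and Ruf gave an $n$-dimensional version of that inequality \cite{GLR25}, and studied concentration and the existence and nonexistence of its extremals \cite{GLR26}.

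These works treat particular weights or give sufficient conditions on $f$. Our main result is a necessary and sufficient condition, with no assumption on $f$.

\begin{theorem}\label{Main}
Let $n\ge2$. There is a constant $C_n$ such that, for every measurable $f:(0,1)\to[0,\infty)$ and $i=1,2$,
\[
\sup_{0<\rho<1}I^i_f(M_\rho)\le\MT^i(f)\le C_n\sup_{0<\rho<1}I^i_f(M_\rho).
\]
In particular, $\MT^i(f)<+\infty$ if and only if $\sup_\rho I^i_f(M_\rho)<+\infty$.
\end{theorem}

Since $M_\rho$ is explicit, this is an explicit integral condition on $f$. For regular $f$ it becomes a growth condition. Let $\F$ be the class of nonnegative, measurable, locally bounded functions on $(0,1)$. For $f\in\F$ set
\begin{align*}
\ell_0(f)&=\frac n{\alpha_n}\limsup_{r\to0}f(r)\log\frac1r,\\
\ell_\partial(f)&=\limsup_{r\to1}\Big[\frac n{\alpha_n}f(r)\log\frac1r-\log\frac1{n(1-r)}-\log\log\frac1{1-r}\Big],
\end{align*}
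and
\[
\ell^1(f)=\max\{\ell_0(f),\ell_\partial(f)\},\qquad
\ell^2(f)=(n-1)\limsup_{r\to0}f(r)\log\frac1r\,\log\log\frac1r .
\]

\begin{theorem}\label{Growth}
Let $n\ge2$, $f\in\F$ and $i\in\{1,2\}$.
\begin{enumerate}
\item[(a)] If $\ell^i(f)<+\infty$, then $\MT^i(f)<+\infty$.
\item[(b)] The converse holds if $f$ is monotone near $0$ and, when $i=1$, also near $1$.
\item[(c)] If $f$ is bounded, then $\MT^1(f)<+\infty$ if and only if
\[
\sup_{0<\rho<1}\rho^{-n}\int_{|x|<\rho}|x|^{-nf(|x|)/\alpha_n}\,dx<+\infty .
\]
\end{enumerate}
\end{theorem}

Thus the optimal rate for the variable exponent is $1/(|\log r|\log|\log r|)$. The boundary rate in (a) is the one found in \cite{ORU23,GLR25}. Monotonicity cannot be dropped from (b): by (c), $\MT^1(f)$ is finite when $f(|x|)$ is the indicator function of a union of sufficiently thin annuli accumulating at the origin.

One may hope that $\MT^i(f)$ is attained whenever it is finite. This is false, and there is an exact threshold. Define $\ell_*^i$ by
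\begin{equation}\label{eq:threshold}
|B|\big(1+e^{H+\ell^i_*}\big)=\inf_{f\in\F}\MT^i(f).
\end{equation}
For $i=1$ the right hand side is $\MT$.

\begin{theorem}\label{Attain}
Let $n\ge2$ and $i\in\{1,2\}$. Then $\ell^i_*>0$ and the following hold.
\begin{enumerate}
\item[(a)] The constant $\MT^i(f)$ is attained for every $f\in\F$ with $\ell^i(f)\le\ell^i_*$.
\item[(b)] For every $\ell>\ell^i_*$ there is a continuous $f\in\F$ with $\ell^i(f)=\ell$ such that $\MT^i(f)$ equals $|B|(1+e^{H+\ell})$ and is not attained. When $i=1$, one can take $f$ nondecreasing, and either bounded or zero near the origin.
\end{enumerate}
\end{theorem}

The condition $f(r)=O(|\log r|^{-\sigma})$ with $\sigma>1$ gives $\ell^2(f)=0$, so (a) reaches well beyond the range $\sigma>2$. The last sentence of (b) says that the threshold is sharp at the origin and at the boundary separately. In the plane, the computer-assisted value $\mathsf{MT}_2/\pi\approx4.402732$ of Li and Sun \cite{LS} gives $\ell^1_*\approx0.2246$; we do not use this value.

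Above the threshold the answer depends on more than $\ell^i(f)$, as the natural borderline example shows.

\begin{theorem}\label{Model}
Let $f(r)=c/\log(1/r)$ with $c>0$. If $n\ge3$, then $\MT^1(f)$ is attained for every $c$. If $n=2$, it is attained for small $c$ and is not attained for large $c$.
\end{theorem}

We do not determine the best $C_n$ in Theorem \ref{Main}, nor do we decide attainability for every individual $f$ above the threshold.

A few words on the proofs. Theorem \ref{Main} follows from a pointwise estimate, Theorem \ref{Dom}, which bounds $|u|^q$ by an average of the functions $M_\rho^q$. For one fixed $q$, testing on Moser's functions amounts to the Muckenhoupt--Bradley criterion for weighted Hardy inequalities \cite{Mu,Br}. The new point is that one averaging measure and one constant serve all $q\ge n$, so the exponential series can be summed and the exponent may vary with $x$. For Theorem \ref{Attain} we follow the scheme of \cite{CC}, and we bound the concentration level by Bliss's inequality, whose role in this subject was brought out in \cite{ORU23,GLR25}. The test functions are the usual Liouville profiles, as in \cite{NN}. We need their second order gain inside the bubble; in the plane, expansions of this kind appear in \cite{MM,IMNS,Th}.

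\tableofcontents

\section{Testing on Moser's functions: Proof of Theorems \ref{Main} and \ref{Growth}}

We work on the half-line. Moser's substitution
\[
t=n\log(1/|x|),\qquad w(t)=\alpha_n^{1/p}u(x),\qquad g(t)=f(|x|)
\]
identifies the unit ball of $\Wnr$ with the set $\K$ of locally absolutely continuous functions $w$ on $[0,\infty)$ such that $w(0)=0$ and $\int_0^\infty|w'|^ndt\le1$. The function $M_\rho$ becomes
\[
m_T(t)=T^{-1/n}\min\{t,T\},\qquad T=n\log(1/\rho).
\]
Moreover $I^i_f(u)=|B|J_g(w)$, where $J_g(w)=\int_0^\infty G_g(t,w(t))\,dt$ and
\[
G_g(t,s)=\begin{cases}
\exp\big((1+g(t)/\alpha_n)|s|^p-t\big)&\text{if }i=1,\\
\exp\big(|s|^p(|s|^p/\alpha_n)^{g(t)/p}-t\big)&\text{if }i=2.
\end{cases}
\]
The index $i$ is fixed and is usually omitted. We write $S(g)=\sup_\K J_g$, $\ell(g)=\ell^i(f)$, and $g\in\F$ when $f\in\F$.

For $w\in\K$ and $0\le s<t$, H\"older's inequality gives
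\begin{equation}\label{eq:Holder}
|w(t)-w(s)|\le(t-s)^{1/p}\Big(\int_s^t|w'|^n\Big)^{1/n}.
\end{equation}
Hence $\kappa_w(t):=|w(t)|^p/t$ satisfies $\kappa_w(t)^{n-1}\le\int_0^t|w'|^n\le1$, and $\kappa_w(t)$ tends to $0$ both as $t\to0$ and as $t\to\infty$.

Theorem \ref{Main} is a special case of the following more general result.

\begin{theorem}\label{Dom}
There is a constant $C_n$ with the following property. For every $w\in\K$ there is a probability measure $\mu$ on $(0,\infty)$ such that, for all $t>0$,
\begin{align}
|w(t)|^q&\le C_n\int m_T(t)^q\,d\mu(T)&&\text{for all }q\ge n,\label{eq:power}\\
\exp(a|w(t)|^b)&\le C_n\int\exp\big(a\,m_T(t)^b\big)\,d\mu(T)&&\text{for all }a\ge0,\ b\ge p.\label{eq:exp}
\end{align}
\end{theorem}

The proof uses an elementary lemma.

\begin{lemma}\label{XY}
Let $X,Y\ge0$ be locally absolutely continuous on $(0,\infty)$, with $X$ nonincreasing, $Y$ nondecreasing and $X+Y>0$. Then, for $0<a<1$,
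\[
\int_0^\infty\frac{(-X')^a(Y')^{1-a}}{X+Y}\,dT\le\frac\pi{\sin\pi a}.
\]
\end{lemma}

\begin{proof}
The numerator vanishes a.e.\ where $XY=0$. On the interval where $XY>0$, the function $\zeta=Y/X$ is nondecreasing, and both $-X'/X$ and $Y'/Y$ are at most $\zeta'/\zeta$. There the integrand is at most
\[
\frac{X^aY^{1-a}}{X+Y}\,\frac{\zeta'}\zeta=\frac{\zeta^{-a}\zeta'}{1+\zeta}.
\]
Finally, $\int_0^\infty\zeta^{-a}(1+\zeta)^{-1}d\zeta=\pi/\sin\pi a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Dom}]
We may assume $w\not\equiv0$. Let $h$ be the right-continuous nonincreasing rearrangement of $|w'|/\|w'\|_n$, and put
\[
W(t)=\int_0^th,\qquad v(t)=\frac{W(t)}t,\qquad\theta(t)=t\,v(t)^n=\kappa_W(t)^{n-1}.
\]
Then $|w|\le W$, $\int_0^\infty h^n=1$, $0\le h\le v$ and $0<\theta\le1$. The function $v$ is locally Lipschitz on $(0,\infty)$, with $v'=-(v-h)/t\le0$. If $\theta(T)=1$ for some $T$, equality in H\"older's inequality forces $W=m_T$, and we take $\mu=\delta_T$. So assume that $\theta<1$ everywhere.

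\smallskip
\noindent\emph{Step 1: an exact representation.} Let $q\ge n$. The function $v^{q-1}h$ is nonincreasing, right-continuous, and tends to $0$ at infinity. Let $\sigma_q$ be the measure with $\sigma_q((s,\infty))=v(s)^{q-1}h(s)$. By Tonelli's theorem,
\begin{equation}\label{eq:rep}
\begin{aligned}
W(t)^q&=\int_0^tqs^{q-1}v(s)^{q-1}h(s)\,ds\\
&=\int\min\{t,T\}^q\,d\sigma_q(T)=\int m_T(t)^q\,T^{q/n}d\sigma_q(T).
\end{aligned}
\end{equation}
Put $k=q/n-1\ge0$. The product rule gives
\[
T^{q/n}d\sigma_q=\theta^k\,Tv^{n-1}(-dh)+(q-1)\theta^k\,v^{n-2}h(v-h)\,dT .
\]
Since $(k+1)\theta^k(1-\theta)\le\int_\theta^1(k+1)y^kdy\le1$, we have $(q-1)\theta^k\le n/(1-\theta)$. Therefore
\begin{equation}\label{eq:mu0}
T^{q/n}d\sigma_q\le d\mu_0:=Tv^{n-1}(-dh)+n\,\frac{v^{n-2}h(v-h)}{1-\theta}\,dT,
\end{equation}
and the measure $\mu_0$ does not depend on $q$.

\smallskip
\noindent\emph{Step 2: the mass of $\mu_0$.} As $v$ is nonincreasing, $Tv(T)^{n-1}\le\int_0^Tv^{n-1}$. By Tonelli's theorem, H\"older's inequality, and Hardy's inequality $\|v\|_n\le p\|h\|_n$,
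\[
\int Tv^{n-1}(-dh)\le\int_0^\infty v^{n-1}h\,ds\le p^{n-1}<e .
\]
For the second term in \eqref{eq:mu0}, put
\[
X(T)=\int_T^\infty h^n,\qquad Y(T)=\int_0^Th^n-\theta(T),\qquad x=\frac hv\in[0,1].
\]
Then $X,Y\ge0$ and $X+Y=1-\theta$. From $\theta'=nv^{n-1}h-(n-1)v^n$ we get
\[
-X'=v^nx^n,\qquad Y'=v^n(x^n-nx+n-1)\ge v^n(1-x)^2,
\]
because $x^n-nx+n-1=n\int_x^1(1-y^{n-1})dy\ge\frac n2(1-x)^2$. Considering $x\le1/2$ and $x\ge1/2$ separately, we see that
\[
x(1-x)\le2x(1-x)^{2/p}+2^{n/2-1}x^{n/2}(1-x).
\]
Multiplying by $v^n$ gives
\[
v^{n-2}h(v-h)\le2(-X')^{1/n}(Y')^{1-1/n}+2^{n/2-1}(-X')^{1/2}(Y')^{1/2}.
\]
By Lemma \ref{XY}, the total mass of $\mu_0$ is at most
\[
C_n'=e+\frac{2\pi n}{\sin(\pi/n)}+2^{n/2-1}\pi n .
\]
Let $\mu$ be $\mu_0$ divided by its mass. Then \eqref{eq:rep} and \eqref{eq:mu0} give \eqref{eq:power} with the constant $C_n'$.

\smallskip
\noindent\emph{Step 3: summation.} Let $\varphi(y)=\sum_{j\ge n-1}y^j/j!$. The ratio $e^y/\varphi(y)$ is bounded on $[1,\infty)$, so $e^y\le e+c_n\varphi(y)$ for all $y\ge0$. For $j\ge n-1$ and $b\ge p$ we have $jb\ge n$, so \eqref{eq:power} applies to every term of $\varphi(a|w(t)|^b)$. Thus
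\begin{align*}
\exp(a|w(t)|^b)&\le e+c_nC_n'\int\varphi\big(a\,m_T(t)^b\big)\,d\mu(T)\\
&\le(e+c_nC_n')\int\exp\big(a\,m_T(t)^b\big)\,d\mu(T).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
The lower bound is trivial. Given $w\in\K$, apply \eqref{eq:exp} at each $t$, with $(a,b)=(1+g(t)/\alpha_n,\,p)$ if $i=1$ and $(a,b)=(\alpha_n^{-g(t)/p},\,p+g(t))$ if $i=2$. Multiply by $e^{-t}$ and integrate. Since $\mu$ does not depend on $t$, $a$ or $b$, Tonelli's theorem gives
\[
J_g(w)\le C_n\int J_g(m_T)\,d\mu(T)\le C_n\sup_{T>0}J_g(m_T).\qedhere
\]
\end{proof}

The same proof applies when $dx$ is replaced by any $\sigma$-finite radial measure on $B\setminus\{0\}$.

To prove Theorem \ref{Growth}, we introduce
\[
E_g(t)=\begin{cases}t\,g(t)/\alpha_n&\text{if }i=1,\\ t\big[(t/\alpha_n)^{g(t)/p}-1\big]_+&\text{if }i=2,\end{cases}
\qquad L(t)=\log\frac1t+\log\log\frac1t ,
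\]
where $L$ is defined for $t\le1/e$. The function $E_g$ is nonnegative and nondecreasing in $g$. For $w\in\K$ and $\kappa=\kappa_w(t)$, the bound $|w(t)|^p\le t$ gives
\begin{equation}\label{eq:G}
G_g(t,w(t))\le\exp\big(\kappa E_g(t)-t(1-\kappa)\big),
\end{equation}
with equality when $i=1$. In both cases,
\begin{equation}\label{eq:ell}
\ell(g)=\max\Big\{\limsup_{t\to\infty}E_g(t),\ \limsup_{t\to0}\big(E_g(t)-L(t)\big)\Big\}\ge0 .
\end{equation}
For $i=1$ this is the definition, since $t\sim n(1-r)$ as $r\to1$. For $i=2$, the function $E_g$ vanishes on $(0,\alpha_n]$. For $t>\alpha_n$ we have $E_g\ge\frac tp\,g\log(t/\alpha_n)$, and the difference is $O(1/t)$ when the right hand side is bounded.

\begin{proof}[Proof of Theorem \ref{Growth}]
For $t\le T$ we have
\[
t-m_T(t)^p=t\big(1-(t/T)^{1/(n-1)}\big)\ge\frac{t(T-t)}{(n-1)T}\ge\frac{\min\{t,T-t\}}{2(n-1)},
\]
while $m_T(t)^p=T$ for $t\ge T$. Hence, with $c=1/(2n-2)$,
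\begin{equation}\label{eq:tails}
e^{m_T(t)^p-t}\le e^{-ct}+e^{-c|t-T|}\qquad\text{for all }t,T>0 .
\end{equation}

(a) By Theorem \ref{Main} it suffices to bound $J_g(m_T)$. We have $E_g\le C$ on $[1/e,\infty)$ and $E_g\le L+C$ on $(0,1/e)$. The integral over $[1/e,\infty)$ is bounded by \eqref{eq:G} and \eqref{eq:tails}.

On $(0,1/e)$ we have $G_g\le e^Ce^{\kappa L}$, where $\kappa=\kappa_{m_T}(t)\le e^{-|y|/(n-1)}$ and $y=\log(t/T)$. Where $|y|\ge1$, we use that $e^{\kappa_0L}$ is integrable for $\kappa_0=e^{-1/(n-1)}<1$. Where $|y|\le1$, we have $1-\kappa\ge c|y|$. With $\lambda=\log(1/t)\in[1,L]$, this gives
\[
e^{\kappa L}dt=\lambda e^{-(1-\kappa)L}dy\le\lambda e^{-c\lambda|y|}dy .
\]
On this range $\lambda$ varies by a factor at most $3$, so the integral is at most $6/c$.

(b) Suppose that $S(g)<+\infty$. For large $T$, let $T'=T$ if $g$ is eventually nondecreasing, and $T'=T+1$ otherwise. On $[T,T+1]$ we have $g\ge g(T')$ and $m_T^p=T$. There $\log G_g(t,m_T)$ is at least $Tg(T')/\alpha_n-1$ if $i=1$, and at least $\frac Tp\,g(T')\log(T/\alpha_n)-1$ if $i=2$. These quantities are at most $\log S(g)$, so $\limsup_{t\to\infty}E_g<+\infty$.

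It remains to treat $t\to0$ when $i=1$. If $g$ is nondecreasing near $0$, it is bounded there and there is nothing to prove. Otherwise let $T$ be small and suppose that $E:=E_g(T)\ge2$. On $[T(1-1/E),T]$ we have
\[
g(t)\,m_T(t)^p/\alpha_n\ge E(1-1/E)^p\ge E-p .
\]
Hence $S(g)\ge(T/E)e^{E-p-T}$, that is, $E\le\log(1/T)+\log E+C$. Since $\log E\le E/2$, this first gives $E\le2\log(1/T)+2C$, and then $E\le L(T)+C'$.

(c) The expression under the supremum equals $|B|\int_T^\infty e^{E_g(t)+T-t}dt$. So the condition is equivalent to
\[
K:=\sup_{T>0}\int_T^{T+1}e^{E_g}dt<+\infty .
\]
On $[T,T+1]$ we have $\log G_g(t,m_T)\ge E_g(t)-1-\|g\|_\infty/\alpha_n$, which proves necessity. Conversely, \eqref{eq:G} and \eqref{eq:tails} give $J_g(m_T)\le CK$, and Theorem \ref{Main} applies.
\end{proof}

\section{The threshold for attainability: Proof of Theorem \ref{Attain}}

Put
\[
\Theta(\ell)=1+e^{H+\ell},\qquad\Lambda=\inf_{g\in\F}S(g).
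\]
Then \eqref{eq:threshold} reads $\Theta(\ell_*)=\Lambda$.

\subsection{Preliminaries}

We use Bliss's inequality \cite{Bl} in the following form. For $w\in\K$ and $k>n-1$, with $q=pk$ and $\tau=q/n-1$,
\begin{equation}\label{eq:Bliss}
\int_0^\infty\kappa_w(t)^k\,\frac{dt}t\le\frac{\beta_k}k,\qquad
\beta_k=\Big[\frac{\Gamma(q/\tau)}{\Gamma(1+1/\tau)\,\Gamma((q-1)/\tau)}\Big]^\tau .
\end{equation}
Here $q/\tau=n+n/\tau$ and $(q-1)/\tau=n+(n-1)/\tau$. Since $(\log\Gamma)'(n)-(\log\Gamma)'(1)=H$, Taylor's formula gives $\beta_k=e^H+O(1/k)$ as $k\to\infty$.

\begin{lemma}[concentration-compactness alternative]\label{CCA}
Let $\bar g\in\F$ with $\ell=\ell(\bar g)<+\infty$. Let $0\le g_j\le\bar g$ with $g_j\to g$ a.e., and let $w_j\in\K$. Along a subsequence, $w_j\to w\in\K$ locally uniformly and one of the following holds:
\begin{enumerate}
\item[(i)] $G_{g_j}(\cdot,w_j)\to G_g(\cdot,w)$ in $L^1(0,\infty)$;
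\item[(ii)] $\limsup_jJ_{g_j}(w_j)\le\Theta(\ell)$.
\end{enumerate}
If $\kappa_{w_j}\le1/2$ outside a fixed compact subset of $(0,\infty)$, then {\rm(i)} holds.
\end{lemma}

\begin{proof}
By \eqref{eq:Holder} and weak compactness, we may assume that $w_j\to w\in\K$ locally uniformly. Then $G_j:=G_{g_j}(\cdot,w_j)\to G_g(\cdot,w)$ a.e. Write $\kappa_j=\kappa_{w_j}$ and $Z_j(\eta)=\{\kappa_j>1-\eta\}$ for $0<\eta<1$. By \eqref{eq:G},
\[
G_j\le D_\eta:=\exp\big((1-\eta)E_{\bar g}-\eta t\big)\quad\text{outside }Z_j(\eta),
\]
and $D_\eta$ is integrable by \eqref{eq:ell}. Also, the $G_j$ are uniformly bounded on compact subsets of $(0,\infty)$. So (i) follows by dominated convergence if, for some $\eta$, infinitely many $Z_j(\eta)$ lie in one such compact set. This covers the last assertion.

Otherwise, along a subsequence there are points $s_j$ with $\kappa_j(s_j)\to1$ and either $s_j\to0$ or $s_j\to\infty$. We first show that $w=0$. Fix $t>0$. If $s_j\to0$, then \eqref{eq:Holder} gives
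\[
|w_j(t)|\le s_j^{1/p}+t^{1/p}\big(1-\kappa_j(s_j)^{n-1}\big)^{1/n}\to0 .
\]
If $s_j\to\infty$, then
\[
|w_j(s_j)|\le t^{1/p}+s_j^{1/p}\Big(1-\int_0^t|w_j'|^n\Big)^{1/n},
\]
which forces $\int_0^t|w_j'|^n\to0$. Hence $w=0$ in both cases, and by dominated convergence
\begin{equation}\label{eq:outside}
\limsup_j\int_{(0,\infty)\setminus Z_j(\eta)}G_j\,dt\le\lim_j\int_0^\infty\min\{G_j,D_\eta\}\,dt=1 .
\end{equation}

Next, let $s<t$ belong to $Z_j(\eta)$. Then $\int_s^\infty|w_j'|^n\le\delta:=1-(1-\eta)^{n-1}$, and \eqref{eq:Holder} gives
\[
(1-\eta)^{1/p}\le(s/t)^{1/p}+\delta^{1/n}.
\]
So, for small $\eta$ and large $j$, we have $Z_j(\eta)\subset[s_j/R,Rs_j]$, where $R=R(\eta)>1$ tends to $1$ as $\eta\to0$.

Put $\lambda(t)=t$ if $s_j\to\infty$, and $\lambda(t)=\log(1/t)$ if $s_j\to0$. Let $\lambda_j=\lambda(s_j)$, so that $\lambda_j\to\infty$. For large $j$ and $t\in Z_j(\eta)$ we have $\lambda_j/R\le\lambda(t)\le R\lambda_j$ and, by \eqref{eq:G} and \eqref{eq:ell},
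\[
G_j(t)\le e^{\ell+\eta}\,\frac{\lambda(t)}t\,e^{-\lambda(t)(1-\kappa_j(t))}.
\]
In the case $s_j\to0$ we used $e^L=\lambda/t$ and $L\ge\lambda$. On $Z_j(\eta)$ we also have
\[
1-\kappa_j\ge-\kappa_j\log\kappa_j\ge-(1-\eta)\log\kappa_j .
\]
With $k_j=(1-\eta)\lambda_j/R$, inequality \eqref{eq:Bliss} therefore yields
\[
\int_{Z_j(\eta)}G_j\,dt\le e^{\ell+\eta}R\lambda_j\int_0^\infty\kappa_j^{k_j}\frac{dt}t\le\frac{e^{\ell+\eta}R^2}{1-\eta}\,\beta_{k_j}.
\]
Combine this with \eqref{eq:outside}, and let $j\to\infty$ and then $\eta\to0$. This proves (ii).
\end{proof}

We record two consequences. First, under the hypotheses of Lemma \ref{CCA},
\begin{equation}\label{eq:usc}
\limsup_jS(g_j)\le\max\{S(g),\Theta(\ell(\bar g))\}.
\end{equation}
Second, for $g\in\F$ with $\ell(g)<+\infty$,
\begin{equation}\label{eq:crit}
S(g)>\Theta(\ell(g))\quad\Longrightarrow\quad S(g)\text{ is attained}.
\end{equation}
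A maximizer can be taken nonnegative and nondecreasing, by replacing $w$ with $\int_0^t|w'|$.

\begin{lemma}\label{Test}
We have $\Lambda>\Theta(0)$, that is, $\ell_*>0$. Moreover, $S(g)\ge\Theta(\ell)$ if $E_g(t)\to\ell$ as $t\to\infty$, or if $i=1$ and $E_g(t)-L(t)\to\ell$ as $t\to0$.
\end{lemma}

\begin{proof}
Put $\nu=n-1$ and, for $\tau\in\R$,
\[
y(\tau)=\frac1{1+e^{\tau/\nu}},\qquad z(\tau)=-\log(1-y(\tau)),\qquad P(\tau)=e^{-\tau-nz(\tau)}.
\]
Then $y'=-y(1-y)/\nu$, $z'=-y/\nu$ and $P=y^\nu(1-y)=-(y^\nu)'$. So $P$ is a probability density with exponential tails. Define
\[
\phi_T(t)=\int_0^ty(s-T)\,ds,\qquad N=\int_0^\infty y(s-T)^nds,\qquad w_T=N^{-1/n}\phi_T\in\K .
\]
Write $t=T+\tau$. We have $\phi_T(t)=\nu z(-T)-\nu z(\tau)$ and $\nu z(-T)=T+O(e^{-T/\nu})$. Also,
\[
\nu z(-T)-N=\int_{-T}^\infty(y-y^n)\,d\tau=\nu\int_0^{y(-T)}\frac{1-s^\nu}{1-s}\,ds=\nu H+O(e^{-T/\nu}).
\]
Thus $N=T-\nu H+O(e^{-T/\nu})$ and $\phi_T-N=\nu(H-z(\tau))+O(e^{-T/\nu})$. Write $w_T^p=N(1+x)^p$ with $x=\phi_T/N-1$, and let
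\[
Q_T(\tau)=N\big[(1+x)^p-1-px\big]\ge0 .
\]
Since $p\nu=n$, we obtain, uniformly in $t>0$,
\begin{equation}\label{eq:bubble}
w_T(t)^p-t=H+\log P(\tau)+Q_T(\tau)+O(e^{-T/\nu}).
\end{equation}
Moreover $TQ_T(\tau)\to\frac n2(H-z(\tau))^2$ locally uniformly in $\tau$ as $T\to\infty$.

For both $i$ and every $g\ge0$ we have $G_g(t,s)\ge e^{-t}$, and $G_g(t,s)\ge e^{|s|^p-t}$ when $|s|^p\ge\alpha_n$. For large $T$ we have $w_T^p\ge\alpha_n$ on $[T/2,\infty)$, because $\phi_T(T/2)\ge T/4$. Therefore
\begin{align*}
J_g(w_T)&\ge1-e^{-T/2}+e^{H+O(e^{-T/\nu})}\int_{-T/2}^\infty P(1+Q_T)\,d\tau\\
&\ge1+e^H+\frac cT-O(e^{-T/(2\nu)}),
\end{align*}
with $c>0$ and all constants independent of $g$. Fixing one large $T$ gives $\Lambda>\Theta(0)$.

Now suppose that $E_g\to\ell$ at infinity, and fix $R>0$. For $|\tau|\le R$ we have $w_T^p=t+O(1)$. For both $i$ it follows that
\[
G_g(t,w_T)=e^{w_T^p-t+\ell+o(1)}=e^{H+\ell}P(\tau)(1+o(1)).
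\]
Using $G_g\ge e^{-t}$ elsewhere, we get $S(g)\ge1+e^{H+\ell}\int_{-R}^RP$, and we let $R\to\infty$.

Finally, suppose that $i=1$ and $E_g-L\to\ell$ at zero. Put $s=e^{-T}$ and $\tilde w_T(t)=(s/T)^{1/p}w_T(Tt/s)$, which belongs to $\K$. For $t=s(1+\tau/T)$ with $|\tau|\le R$, formula \eqref{eq:bubble} gives
\[
\kappa_{\tilde w_T}(t)=\kappa_{w_T}(T+\tau)=1+\frac{H+\log P(\tau)+o(1)}T ,
\]
while $E_g(t)=T+\log T+\ell+o(1)$. By the equality in \eqref{eq:G}, we have $G_g(t,\tilde w_T)\,dt=e^{H+\ell}P(\tau)(1+o(1))\,d\tau$, and we conclude as before.
\end{proof}

The next lemma handles the endpoint $\ell(g)=\ell_*$.

\begin{lemma}\label{End}
For every $g\in\F$ there is $w\in\K$ with $J_g(w)\ge\Lambda$.
\end{lemma}

\begin{proof}
By Lemma \ref{Test} and \eqref{eq:crit}, the constant $S(\tilde g)$ is attained whenever $\tilde g\in\F$ and $\ell(\tilde g)=0$. If $i=1$, a maximizer of $J_0$ has the required property, since $J_g\ge J_0$.

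Let $i=2$ and $g_j=g\one_{(0,j)}$. Then $\ell(g_j)=0$, so $J_{g_j}$ has a nonnegative nondecreasing maximizer $w_j$, and $J_{g_j}(w_j)\ge\Lambda$. If $w_j(j)^p\ge\alpha_n$ for some $j$, then $J_g(w_j)\ge J_{g_j}(w_j)$ and we are done.

Otherwise $w_j^p<\alpha_n$ on $(0,j)$ for all $j$, so $G_{g_j}(\cdot,w_j)\le G_0(\cdot,w_j)$ everywhere. In particular $J_0(w_j)\ge\Lambda>\Theta(0)$. By Lemma \ref{CCA} with $\bar g=0$, along a subsequence $w_j\to w$ locally uniformly and $G_0(\cdot,w_j)$ converges in $L^1$. The generalized dominated convergence theorem then gives $J_g(w)=\lim_jJ_{g_j}(w_j)\ge\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{Attain}: Existence}

Let $g\in\F$ with $\ell(g)\le\ell_*$, so that $\Theta(\ell(g))\le\Lambda\le S(g)$. If $S(g)>\Lambda$, then \eqref{eq:crit} applies. If $S(g)=\Lambda$, the function given by Lemma \ref{End} is a maximizer. This proves (a).

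\subsection{Proof of Theorem \ref{Attain}: Nonexistence}

Fix $\ell>\ell_*$, so that $\Theta(\ell)>\Lambda$.

\smallskip
\noindent\emph{Step 1: a starting function.} There is a continuous $g_0\ge0$ with compact support in $(0,\infty)$ and $S(g_0)<\Theta(\ell)$. For $i=1$, take $g_0=0$. For $i=2$, choose $\tilde g\in\F$ with $S(\tilde g)<\Theta(\ell)$. For a compact interval $V\subset(0,\infty)$, considering $|s|^p\ge\alpha_n$ and $|s|^p<\alpha_n$ separately gives
\[
G_{\tilde g\one_V}(t,s)\le G_{\tilde g}(t,s)+e^{\alpha_n-t}\one_{\{t\notin V\}} .
\]
So $S(\tilde g\one_V)<\Theta(\ell)$ if $V$ is large. By \eqref{eq:usc}, a sufficiently fine mollification of $\tilde g\one_V$ can be taken as $g_0$.

\smallskip
\noindent\emph{Step 2: the profiles.} For $0<a\le\ell$ and $T\ge T_0:=3+\alpha_ne(1+\ell)$, put
\[
\gamma_{a,T}(t)=a\,\psi(\max\{t,T\}),\qquad
\psi(t)=\begin{cases}\alpha_n/t&\text{if }i=1,\\ p/(t\log t)&\text{if }i=2.\end{cases}
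\]
When $i=1$, we may use instead
\[
\gamma_{a,T}(t)=\Big[\frac{\alpha_n(L(t)+a)}t-T\Big]_+\one_{(0,1/e)}(t).
\]
With either choice, $\gamma_{a,T}$ is continuous, nonincreasing in $t$ and in $T$, and nondecreasing in $a$. It tends to $0$ locally uniformly on $(0,\infty)$ as $T\to\infty$. Moreover $\ell(\gamma_{a,T})=a$, and the upper limit in \eqref{eq:ell} that equals $a$ is a true limit.

\smallskip
\noindent\emph{Step 3: the construction.} Fix $0<a_1<a_2<\cdots$ with $a_k\to\ell$, and let
\[
\K_k=\{w\in\K:\kappa_w\le1/2\text{ outside }[1/k,k]\}.
\]
These sets increase with $k$, and their union is $\K$. We define
\[
g_k=\max\{g_{k-1},\gamma_{a_k,T_k}\},\qquad\varepsilon_k=\Theta(\ell)-S(g_k),
\]
choosing $T_k\ge T_0+k$ so large that
\begin{equation}\label{eq:choice}
\varepsilon_k>0\qquad\text{and}\qquad\sup_{\K_k}|J_{g_k}-J_{g_{k-1}}|\le2^{-k}\min_{0\le j<k}\varepsilon_j .
\end{equation}
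This is possible. Indeed, as $T\to\infty$, the functions $g^T=\max\{g_{k-1},\gamma_{a_k,T}\}$ tend to $g_{k-1}$. They are dominated by $g^{T_0}$, and $\ell(g^{T_0})=a_k$. So \eqref{eq:usc} gives
\[
\limsup_{T\to\infty}S(g^T)\le\max\{S(g_{k-1}),\Theta(a_k)\}<\Theta(\ell).
\]
Furthermore, let $T\to\infty$ along a sequence and take any $w^T\in\K_k$. By the last assertion of Lemma \ref{CCA}, $J_{g^T}(w^T)$ and $J_{g_{k-1}}(w^T)$ have the same finite limit along a subsequence. Hence $\sup_{\K_k}|J_{g^T}-J_{g_{k-1}}|\to0$.

Let $g=\sup_kg_k$. Since $0\le g-g_k\le\gamma_{\ell,T_0+k}$, the function $g$ is continuous. For every $k$,
\[
\gamma_{a_k,T_k}\le g\le\max\{g_0,\gamma_{\ell,T_0}\}.
\]
Hence $\ell(g)=\ell$, and Lemma \ref{Test} gives $S(g)\ge\Theta(\ell)$.

On the other hand, any $w\in\K$ lies in some $\K_k$ with $k\ge1$. By the last assertion of Lemma \ref{CCA} and by \eqref{eq:choice},
\[
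J_g(w)=\lim_jJ_{g_j}(w)\le S(g_k)+\varepsilon_k\sum_{j>k}2^{-j}<\Theta(\ell).
\]
So $S(g)=\Theta(\ell)$ and the supremum is not attained.

When $i=1$, the function $g$ is nonincreasing, so $f$ is nondecreasing. The first choice of profiles gives a bounded $f$, and the second gives an $f$ that vanishes near the origin. This proves (b). \qed

\section{The borderline perturbation: Proof of Theorem \ref{Model}}

Here $i=1$ and $E_g\equiv\ell:=nc/\alpha_n$. Thus $\ell(g)=\ell$, and $S(g)\ge\Theta(\ell)$ by Lemma \ref{Test}. Writing $d=1-\kappa_w$, we have
\[
G_g(t,w(t))=e^\ell e^{-(t+\ell)d(t)} .
\]

\subsection{The case $n\ge3$}

We use the functions $w_T$ from Lemma \ref{Test}, with $\nu=n-1$. For $t\le T$ we have $w_T(t)\ge t/(2N^{1/n})$. Hence, for some $c'>0$,
\[
\int_0^{T/2}G_g(t,w_T)\,dt\ge\int_0^{T/2}(1+w_T^p)e^{-t}dt\ge1-e^{-T/2}+c'T^{-1/\nu}.
\]
By \eqref{eq:bubble}, we have $0\ge w_T^p-t\ge\xi:=H+\log P(\tau)-Ce^{-T/\nu}$. So, for $t\ge T/2$,
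\[
G_g(t,w_T)=e^\ell e^{(1+\ell/t)(w_T^p-t)}\ge e^\ell e^{(1+2\ell/T)\xi}\ge e^{\ell+\xi}\Big(1+\frac{2\ell\xi}T\Big).
\]
Since $P\log P$ is integrable, the integral over $[T/2,\infty)$ is at least $e^{H+\ell}-O(1/T)$. As $\nu\ge2$, we get $J_g(w_T)>\Theta(\ell)$ for large $T$, and \eqref{eq:crit} applies.

\subsection{The case $n=2$}

Small $c$ is covered by Theorem \ref{Attain}. Since $H=1$, it remains to show that, for large $\ell$ and every $w\in\K$,
\begin{equation}\label{eq:goal}
e^{-\ell}(J_g(w)-1)=\int_0^\infty\big(e^{-(t+\ell)d}-e^{-t-\ell}\big)dt<e .
\end{equation}
Below, $C$ denotes absolute constants, and we assume $\ell\ge200$. We may take $w\ge0$ and $w\not\equiv0$. Let $s$ be a maximum point of $\kappa=\kappa_w$, and put $\lambda=s+\ell$.

In $L^2(0,\infty)$ we have $\langle w',m_t'\rangle=\sqrt{\kappa(t)}$, so $\|w'-m_t'\|_2^2\le2d(t)$. With $x=\min\{t/s,s/t\}$ we also have $\langle m_s',m_t'\rangle=\sqrt x$, so $\|m_s'-m_t'\|_2^2\ge1-x$. Since $d(s)\le d(t)$, the triangle and Cauchy--Schwarz inequalities give
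\begin{equation}\label{eq:two}
1-x\le8d(t),\qquad\kappa(t)\le\big(\sqrt x+\sqrt{2d(s)}\big)^2\le\frac{2t}s+4d(s).
\end{equation}

Let $\eta=1/200$ and $Z=\{d\le\eta\}$. On $Z$, \eqref{eq:two} gives $|t-s|\le16sd$, and we have $e^{-d-d^2}\le\kappa\le e^{-d}$. Hence
\[
t\,e^{-(t+\ell)d}\le s\,\kappa^\lambda e^b,\qquad b:=16d+17\lambda d^2\le\lambda d/4 .
\]
Moreover,
\[
e^b-1\le be^b\le C\lambda^{-1}e^{\lambda d/2}\le C\lambda^{-1}\kappa^{-\lambda/2}.
\]
It follows that
\[
\int_Ze^{-(t+\ell)d}dt\le s\int_0^\infty\Big(\kappa^\lambda+\frac C\lambda\kappa^{\lambda/2}\Big)\frac{dt}t .
\]
We estimate the right hand side by \eqref{eq:Bliss} in two ways. The first is direct and uses $s/\lambda=1-\ell/\lambda$. The second uses $\kappa^\lambda\le\kappa^{\lambda/2}\le e^{-\lambda d(s)/4}\kappa^{\lambda/4}$. We obtain
\begin{equation}\label{eq:onZ}
\int_Ze^{-(t+\ell)d}dt\le\min\Big\{e-\frac{e\ell-C}\lambda,\ Ce^{-\lambda d(s)/4}\Big\}.
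\end{equation}

Outside $Z$, the integrand in \eqref{eq:goal} is at most
\[
(t+\ell)\,\kappa\,e^{-(t+\ell)d}\le C\kappa\,e^{-\eta(t+\ell)/2}.
\]
By \eqref{eq:two} and the inequality $\min\{1,1/s\}\le(1+\ell)/\lambda$, its integral over the complement of $Z$ is at most
\begin{equation}\label{eq:offZ}
Ce^{-\eta\ell/2}\min\Big\{1,\ \frac{\lambda d(s)+\ell}\lambda\Big\}.
\end{equation}

If $\lambda d(s)\le\ell$, then \eqref{eq:onZ} and \eqref{eq:offZ} bound the integral in \eqref{eq:goal} by
\[
e-\frac{e\ell-C-C\ell e^{-\eta\ell/2}}\lambda .
\]
If $\lambda d(s)>\ell$, they bound it by $Ce^{-\ell/4}+Ce^{-\eta\ell/2}$. Both bounds are less than $e$ once $\ell$ exceeds an absolute constant. This proves \eqref{eq:goal} and completes the proof. \qed

\begin{thebibliography}{ORU23}

\bibitem[Bli30]{Bl} G.A. Bliss, An integral inequality, \emph{J. London Math. Soc.} \textbf{5} (1930), 40--46.

\bibitem[Bra78]{Br} J.S. Bradley, Hardy inequalities with mixed norms, \emph{Canad. Math. Bull.} \textbf{21} (1978), 405--408.

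\bibitem[CC86]{CC} L. Carleson and S.-Y.A. Chang, On the existence of an extremal function for an inequality of J. Moser, \emph{Bull. Sci. Math.} \textbf{110} (1986), 113--127.

\bibitem[GLR25]{GLR25} Y. Guo, H. Luo and B. Ruf, On inequalities of Bliss--Moser type with loss of compactness in $\R^N$, arXiv:2501.03168.

\bibitem[GLR26]{GLR26} Y. Guo, H. Luo and B. Ruf, Sharp concentration, universal Liouville profiles and extremal functions for inequalities of Bliss--Moser type, arXiv:2609.23251.

\bibitem[IMNS]{IMNS} S. Ibrahim, N. Masmoudi, K. Nakanishi and F. Sani, Sharp threshold nonlinearity for maximizing the Trudinger--Moser inequalities, arXiv:1902.00958.

\bibitem[LS26]{LS} J. Li and W. Sun, A dual variational principle for the Moser--Trudinger inequality: existence, uniqueness and stability of extremals, arXiv:2610.25375.

\bibitem[MM17]{MM} G. Mancini and L. Martinazzi, The Moser--Trudinger inequality and its extremals on a disk via energy estimates, \emph{Calc. Var. Partial Differential Equations} \textbf{56} (2017).

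\bibitem[Mos71]{M} J. Moser, A sharp form of an inequality by N. Trudinger, \emph{Indiana Univ. Math. J.} \textbf{20} (1971), 1077--1092.

\bibitem[Muc72]{Mu} B. Muckenhoupt, Hardy's inequality with weights, \emph{Studia Math.} \textbf{44} (1972), 31--38.

\bibitem[NN19]{NN} Q.A. Ng\^o and V.H. Nguyen, Supercritical Moser--Trudinger inequalities and related elliptic problems, arXiv:1905.01877.

\bibitem[OOU23]{OOU} J.F. de Oliveira, J.M. do \'O and P. Ubilla, On a supercritical $k$-Hessian inequality of Trudinger--Moser type and extremal functions, arXiv:2306.05549.

\bibitem[ORU16]{ORU16} J.M. do \'O, B. Ruf and P. Ubilla, On supercritical Sobolev type inequalities and related elliptic equations, \emph{Calc. Var. Partial Differential Equations} \textbf{55} (2016).

\bibitem[ORU23]{ORU23} J.M. do \'O, B. Ruf and P. Ubilla, A critical Moser type inequality with loss of compactness due to infinitesimal shocks, \emph{Calc. Var. Partial Differential Equations} \textbf{62} (2023).

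\bibitem[Thi20]{Th} P.-D. Thizy, When does a perturbed Moser--Trudinger inequality admit an extremal?, \emph{Anal. PDE} \textbf{13} (2020), 1371--1415.

\bibitem[Tru67]{T} N.S. Trudinger, On imbeddings into Orlicz spaces and some applications, \emph{J. Math. Mech.} \textbf{17} (1967), 473--483.

\end{thebibliography}

\end{document}
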